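# The homotopy Lie algebra of a complex hyperplane arrangement can contain any finitely presented graded Lie algebra

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every finitely presented graded Lie algebra over $\mathbf Q$ is a subalgebra of the homotopy Lie algebra of a hyperplane arrangement in $\mathbf C^{24}$. The arrangement can be taken to be defined over $\mathbf Q$ and to have abelian fundamental group. More precisely, let $S$ be any graded quotient of an exterior algebra over $\mathbf Q$ whose maximal ideal has cube zero. Then the homotopy Lie algebra of $S$ is, after regrading, a retract of the higher part of the homotopy Lie algebra of such an arrangement.

## 0. Introduction

Let $\mathcal A$ be a central complex hyperplane arrangement and let $A$ be its Orlik–Solomon algebra over $\mathbf Q$. The Yoneda algebra $\operatorname{Ext}_A(\mathbf Q,\mathbf Q)$ is the enveloping algebra of the *homotopy Lie algebra* $\mathfrak g_{\mathcal A}=\bigoplus \mathfrak g_{\mathcal A}^{i,j}$. Here $i$ is the homological degree, $j$ is the inner degree, and signs are governed by the parity of $i+j$. We write $\mathfrak g_{\mathcal A}^{\ge2}$ for the ideal where $i\ge 2$. Every graded quotient $S$ of an exterior algebra has a homotopy Lie algebra $\mathfrak g_S$, defined in the same way.

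Denham and Suciu [De-Su, Question 1.7] asked whether $\mathfrak g_{\mathcal A}$ can fail to be finitely presented, and whether the Hilbert series of its enveloping algebra can be irrational. Roos [Ro] gave examples of both. He also listed six quotients of an exterior algebra with remarkable homotopy Lie algebras, and he did not know how to obtain any of them from an arrangement. The underlying problem is to decide which Lie algebras occur in arrangements at all. We show that, for finitely presented graded subalgebras, there is no restriction.

**THEOREM A.** *Let $S=\mathbf Q\oplus S_1\oplus S_2$ be a quotient of a finitely generated exterior algebra over $\mathbf Q$ by a homogeneous ideal. There is an arrangement $\mathcal A$ in $\mathbf C^{24}$, defined over $\mathbf Q$, in which any three hyperplanes are independent, such that $\mathfrak g_S$ is a retract of $\mathfrak g_{\mathcal A}^{\ge 2}$. The embedding sends $\mathfrak g_S^{i,j}$ into $\mathfrak g_{\mathcal A}^{i+j,\,12j}$.*

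**THEOREM B.** *Every finitely presented Lie algebra $\mathfrak a=\bigoplus_{j\ge1}\mathfrak a_j$ over $\mathbf Q$ embeds in $\mathfrak g_{\mathcal A}$ for such an arrangement, with $\mathfrak a_j$ going into $\mathfrak g_{\mathcal A}^{2j,\,12j}$.*

Since any three hyperplanes are independent, the fundamental group of the complement and the holonomy Lie algebra are abelian. The mechanism is therefore different from that of [Ro], where the holonomy Lie algebra is responsible for the examples.

The idea of the proof is as follows. A circuit of 13 hyperplanes gives an element of $\mathfrak g_{\mathcal A}^{2,12}$. The relations between the brackets of such elements are governed by the homology classes of the sets of 26 hyperplanes formed by two circuits. By adding hyperplanes we can carry these classes to a common place and impose a prescribed linear relation there (sections 1 and 3). The main difficulty is to show that this creates no other relations (section 4).

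## 1. An explicit example

We identify a hyperplane with a linear form defining it. An arrangement will thus be a finite family $\mathcal A$ of non-zero vectors spanning $V=\mathbf Q^{24}$. The words rank, circuit and flat have their usual meaning. Let $E$ be the exterior algebra on generators $e_v$, $v\in\mathcal A$, with the derivation $\partial e_v=1$. For an ordered subset $Y$ put $e_Y=\prod_{v\in Y}e_v$.

Call a subset of $\mathcal A$ *full* if it spans $V$ and still does so after any one of its elements is removed. A subset of a non-full set is non-full, so the $e_Y$ with $Y$ non-full span a subcomplex $N$ of $(E,\partial)$. We write

$$\alpha\sim\beta\quad\text{if}\quad \alpha-\beta\in N+\partial E .$$

Our basic example consists of 26 vectors $b_0,\dots,b_{25}$ spanning a space $W$ of dimension 24, with the two relations

$$b_0+\dots+b_{12}=0,\qquad b_{13}+\dots+b_{25}=0. \tag{1.1}$$

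We call the indices *positions* and divide them into four *blocks*:

$$\{0,\dots,5\},\quad\{6,\dots,12\},\quad\{13,\dots,18\},\quad\{19,\dots,25\}.$$

If $q\ne q'$ lie in the same block, then the $b_p$ with $p\neq q,q'$ span a hyperplane $H_{qq'}$ of $W$. It consists of the vectors $\sum\lambda_pb_p$ with $\lambda_q=\lambda_{q'}$. Call a subspace $U\subset W$ *admissible* if for every $q$ there are at least two other positions $q'$ in the block of $q$ with $U\subset H_{qq'}$.

The sums of the $b_p$ over the four blocks span a 2-dimensional subspace $U_0$, which lies in every $H_{qq'}$. The sums of three distinct $b_p$ from one block span $W$. We fix a basis $u_0,\dots,u_{23}$ of $W$ consisting of such sums. Each block has at least six elements, and therefore

$$U_0+\mathbf Qu_s\ \text{ is admissible for every } s. \tag{1.2}$$

**LEMMA 1.1.** *Let $f:W\to V$ be an isomorphism and let $U$ be admissible. Let $v_0,\dots,v_{25},v'_0,\dots,v'_{25}$ be distinct members of $\mathcal A$ with $v_p,v'_p\in f(\mathbf Qb_p+U)$. Then*

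$$e_{v_0}\cdots e_{v_{25}}\sim e_{v'_0}\cdots e_{v'_{25}}.$$

PROOF. Apply $\partial$ to the prism

$$\sum_p(-1)^p\,e_{v_0}\cdots e_{v_p}e_{v'_p}\cdots e_{v'_{25}}.$$

The result is the difference of the two given products, together with terms in which one position $q$ is missing and another position $p$ occurs twice. For such a term choose $q'\neq p$ with $U\subset H_{qq'}$. All its vectors, except the one in position $q'$, lie in the hyperplane $f(H_{qq'})$. So the term belongs to $N$. ∎

**LEMMA 1.2.** *Let $f:W\to V$ be an isomorphism. Let $x_0,\dots,x_{23},y_1,\dots,y_m$ $(m\ge2)$ be distinct members of $\mathcal A$ with $x_p\in f(b_p+U_0)$ and $y_\mu\in f(\mathbf Qb_{24}+\mathbf Qb_{25}+U_0)$. Put $\sigma_{\mu\nu}=e_{x_0}\cdots e_{x_{23}}e_{y_\mu}e_{y_\nu}$. Then*

$$\sigma_{12}+\sigma_{23}+\dots+\sigma_{m1}\sim0 .$$

PROOF. Consider $\partial(e_{x_0}\cdots e_{x_{23}}e_{y_\lambda}e_{y_\mu}e_{y_\nu})$. For the term which omits $x_q$, choose another position $q'\le23$ in the block of $q$. All vectors of this term except $x_{q'}$ lie in $f(H_{qq'})$, so the term belongs to $N$. The remaining terms give $\sigma_{\lambda\mu}+\sigma_{\mu\nu}\sim\sigma_{\lambda\nu}$. The sum in the lemma is therefore equivalent to $\sigma_{1m}+\sigma_{m1}=0$. ∎

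The example (1.1) is the union of two disjoint circuits. This property disappears if we perturb it in the directions of $U_0$.

**LEMMA 1.3.** *For general $\varepsilon_0,\dots,\varepsilon_{25}\in U_0$, any 25 of the vectors $b_p+\varepsilon_p$ span $W$, and any two dependent subsets of these vectors meet.*

PROOF. Reduction modulo $U_0$ shows that the coefficients of a linear relation are constant on each block. The four perturbed block sums are general vectors of $U_0$, so any two of them are independent. Hence the space of relations has dimension 2, every block occurs in some relation, and every non-zero relation involves at least three whole blocks. ∎

## 2. The homotopy Lie algebra and the full subsets of an arrangement

We recall some standard facts (cf. [Av], [F-H-T]). A graded quotient $R$ of an exterior algebra has a minimal model $(\Lambda X,d)\to R$. Here $X$ is bigraded, and $d$ has bidegree $(-1,0)$ and takes decomposable values. The space $\mathfrak g_R^{i,j}$ is dual to $X_{i-1,j}$, and the bracket is dual to the quadratic part of $d$.

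A morphism of minimal algebras induces a homomorphism of Lie algebras in the opposite direction. A quasi-isomorphism of minimal algebras is an isomorphism. A morphism from a minimal algebra lifts through any surjective quasi-isomorphism.

Assume that no two vectors of $\mathcal A$ are proportional. The Orlik–Solomon algebra is $A=E/(\partial e_C: C\text{ a circuit})$, and its minimal model has $\Lambda X_0=E$. The quotient

$$F=\Lambda X/(X_0)$$

is a minimal algebra whose Lie algebra is $\mathfrak g_{\mathcal A}^{\ge2}$.

We shall compare $F$ with an algebra that can be written down. Let $D$ be the *relative atomic complex* of $\mathcal A$. It has a basis $e_Y$, $Y\subset\mathcal A$, where $e_Y$ has bidegree $(|Y|-\operatorname{rk}Y,\ \operatorname{rk}Y)$. The product $e_Ye_{Y'}$ is the exterior product if $\operatorname{rk}(Y\cup Y')=\operatorname{rk}Y+\operatorname{rk}Y'$, and is zero otherwise. The differential of $e_Y$ consists of those terms of $\partial e_Y$ which have the same rank as $Y$. It is known that $D$ is a commutative differential graded algebra and that the map $D\to A$, $e_Y\mapsto e_Y$, is a quasi-isomorphism. This follows from Folkman's theorem [Fo]; see [Yu].

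Form the Koszul complex

$$K=D\otimes\mathbf Q[\tau_v:v\in\mathcal A],\qquad d\tau_v=e_v,$$

where $\tau_v$ has bidegree $(1,1)$. Lift $\Lambda X\to A$ to a map of $E$-algebras $\Lambda X\to D$. We obtain quasi-isomorphisms $F\leftarrow\Lambda X\otimes\mathbf Q[\tau]\to K$, and hence a quasi-isomorphism $F\to K$. Also $K$ is quasi-isomorphic to $A\otimes\mathbf Q[\tau]$, and $A$ vanishes above degree 24. Therefore

$$H_{a,b}(F)=0\quad\text{if } b-a>24. \tag{2.1}$$

An element of a set $Y$ is a *coloop* of $Y$ if its removal lowers the rank. Let $\bar D$ be the quotient of $D$ by the ideal generated by the $e_v$. It has as a basis the $e_Y$ with $Y$ free of coloops. In particular, *the part of $\bar D$ of inner degree 24 is the complex $E/N$ of section 1.* Sending the $\tau_v$ to zero gives a morphism $K\to\bar D$.

To a monomial $e_Y\tau_{v_1}\cdots\tau_{v_r}$ we attach the flat spanned by $Y$ and the $v_i$. The differential preserves this flat as well as the inner degree. Let $K^\Delta$ be the direct summand of $K$ where the inner degree equals the rank of the flat.

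**LEMMA 2.1.** *The map $K^\Delta\to\bar D$ is a surjective quasi-isomorphism, separately for each flat.*

PROOF. The monomials of $K^\Delta$ are the $e_{Z\setminus I}\prod_{v\in I}\tau_v$, where $I$ is a set of coloops of a subset $Z\subset\mathcal A$. The kernel of our map is spanned by those for which $Z$ has a coloop. Filter this kernel by $|Z|-\operatorname{rk}Z$. In the associated graded complex only the differential $\tau_v\mapsto e_v$ remains. For each $Z$ we then have a tensor product of acyclic complexes, one for each coloop of $Z$. ∎

Now let $S=\mathbf Q\oplus S_1\oplus S_2$ be as in Theorem A, and let $z_1,\dots,z_n$ be a basis of $S_1$.

**THEOREM 2.2.** *Suppose that $\mathcal A$ contains ordered circuits $C_1,\dots,C_n$ of 13 elements each, which are flats, and any two of which span $V$. Suppose also that the following conditions hold.*

(a) *If $\sum_{i<j} c_{ij}z_iz_j=0$ in $S$, then $\sum_{i<j} c_{ij}e_{C_i}e_{C_j}\sim0$.*

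(b) *There is a linear map $\varphi:E_{26}\to S_2$ which vanishes on the elements of degree 26 of $N+\partial E$ and satisfies $\varphi(e_{C_i}e_{C_j})=z_iz_j$. Moreover $\varphi(e_Ye_{Y'})=0$ for every other pair of disjoint circuits with $|Y|+|Y'|=26$.*

*Then $\mathfrak g_S$ is a retract of $\mathfrak g_{\mathcal A}^{\ge2}$, with the degrees stated in Theorem A.*

PROOF. Regrade $S$ and its minimal model $M\to S$ by $(i,j)\mapsto(i+j,12j)$. This preserves parities. Now $S_1$ has bidegree $(1,12)$ and $S_2$ has bidegree $(2,24)$.

We first construct a morphism $\theta:\bar D\to S$. Let $\theta(1)=1$ and $\theta(e_{C_i})=z_i$, let $\theta=\varphi$ in bidegree $(2,24)$, and let $\theta$ vanish on all other basis elements.

Since $C_i$ is a flat, $e_{C_i}$ occurs in no boundary of $\bar D$. Together with $\varphi\partial=0$ this gives $\theta d=0$. The basis elements of homological degree 1 are the circuits, so (b) shows that $\theta$ is multiplicative. The composite $F\to K\to\bar D\to S$ lifts to a morphism $\beta:F\to M$.

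Next we construct $\alpha:M\to F$ by induction on the inner degree $12j$ of the generators.

For $j=1$, Lemma 2.1 gives a cycle $\zeta_i\in K^\Delta$ which belongs to the flat $C_i$ and maps to $e_{C_i}$. Let $\alpha(z_i)$ be a cycle of $F$ representing the class of $\zeta_i$.

For $j=2$, the differentials of the generators are the relations $\sum c_{ij}z_iz_j$ of $S$. The cycle $\sum c_{ij}\zeta_i\zeta_j$ lies in $K^\Delta$, because each $C_i\cup C_j$ has rank 24. Its image in $\bar D$ is a boundary by (a). By Lemma 2.1 it is itself a boundary, so $\alpha$ extends.

For $j\ge3$, a generator had homological degree at most $j-1$ before the regrading. The obstruction to extending $\alpha$ over it thus lies in $H_{a,12j}(F)$ with $a\le2j-2$. Here $12j-a\ge32$, so the obstruction vanishes by (2.1).

The composite $\beta\alpha$ induces the identity on $S_1$, which generates $H(M)=S$. So $\beta\alpha$ is an automorphism of $M$. Passing to Lie algebras proves the theorem. ∎

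## 3. The arrangement associated with $S$

We may assume that $n\ge2$. Indeed, $S$ is a retract of the algebra obtained by adjoining generators all of whose products are zero.

Choose finitely many relations spanning the quadratic relations of $S$. After multiplying by integers and repeating terms, we can write each of them as

$$w_1+\dots+w_m=0,\qquad m\ge2,\qquad w_\mu=\pm z_iz_j\quad(i<j), \tag{3.1}$$

where $i$, $j$ and the sign depend on $\mu$. Put

$$\Delta_0=24\cdot48,\qquad L=225\,\Delta_0 .$$

Let $\Gamma$ be the following graph. It has one vertex called the *base*, and one vertex called a *junction* for each relation (3.1). For each term of a relation there is a path of length $L$, called a *branch*, from the base to the junction of that relation. Different branches meet only at their ends. Each vector of our arrangement will be placed at a vertex of $\Gamma$, and distances between vectors are measured in $\Gamma$.

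**The base.** For each $i$ take vectors $a_{i,0},\dots,a_{i,12}\in V$ with sum zero. They form the ordered set $C_i$.

**A junction.** Put $\eta_\mu=b_{24}+\mu(b_{24}+b_{25})$. Take an isomorphism $g:W\to V$ and vectors $\delta_p,\delta'_\mu\in U_0$. At the junction we place

$$x_p=g(b_p+\delta_p)\quad(0\le p\le23),\qquad y_\mu=g(\eta_\mu+\delta'_\mu)\quad(1\le \mu\le m).$$

For $\mu\ne\nu$ define $h_{\mu\nu}:W\to W$ by fixing $b_0,\dots,b_{23}$ and sending

$$b_{24}\mapsto\frac{\eta_\mu}{\mu-\nu},\qquad b_{25}\mapsto-\frac{\eta_\nu}{\mu-\nu}.$$

This fixes $b_{24}+b_{25}$, so it is a well-defined automorphism of $W$, equal to the identity on $U_0$.

**A branch.** Consider the term $w_\mu=\pm z_iz_j$, and let $\nu=\mu+1$, read cyclically. Let $f_0:W\to V$ take $b_0,\dots,b_{25}$ to the list $C_i,C_j$. If the sign of the term is negative, we first interchange the last two vectors of this list. Let $f_L=gh_{\mu\nu}$.

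We connect $f_0$ to $f_L$ by changing one coordinate at a time. Take linear forms $\xi_0,\dots,\xi_{L+23}$ on $V$. The first 24 are the coordinates of $f_0^{-1}$ in the basis $(u_s)$, and the last 24 are those of $f_L^{-1}$. The others are arbitrary, and we call them *free*. The *window* of $t$ is the set of indices $a$ with $t\le a<t+24$.

For $0\le t\le L$ define $f_t$ as follows: the $u_s$-coordinate of $f_t^{-1}$ is $\xi_a$, where $a$ is the index in the window of $t$ with $a\equiv s \pmod{24}$. Finally take $\varepsilon_0,\dots,\varepsilon_{25}\in U_0$. At the vertex of the branch at distance $t$ from the base we place the 26 vectors

$$v_{t,p}=f_t(b_p+\varepsilon_p).$$

Each junction and each branch has its own parameters. We call the $\delta_p,\delta'_\mu,\varepsilon_p$ *perturbations*. All our vectors are rational functions on an affine space of parameters over $\mathbf Q$. Choose a rational point at which they are all defined and every subset has its generic rank. The resulting family is $\mathcal A$. We shall repeatedly use the following consequence of this choice.

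(3.2) *The rank of a subset of $\mathcal A$ is at least its rank at any other value of the parameters where its members are defined.*

Each $C_i$ is a circuit, and the spans of the $C_i$ are in general position. Hence a set $Y$ of vectors $a_{i,p}$ has rank

$$\operatorname{rk}Y=\min\bigl(24,\ |Y|-\#\{i:C_i\subset Y\}\bigr). \tag{3.3}$$

**Verification of condition (a).** The maps $f_t^{-1}$ and $f_{t+1}^{-1}$ differ only in the coordinate $s\equiv t$. Therefore $f_{t+1}(b)-f_t(b)\in\mathbf Qf_t(u_s)$ for all $b\in W$.

By (1.2), Lemma 1.1 applies to each step along a branch. It also applies at the two ends, with $U=U_0$ and $f=f_0$ or $f_L$. We obtain

$$\pm e_{C_i}e_{C_j}\ \sim\ \prod_pe_{v_{0,p}}\ \sim\ \cdots\ \sim\ \prod_pe_{v_{L,p}}\ \sim\ \sigma_{\mu\nu},$$

where the sign is that of $w_\mu$. Summing over $\mu$ and using Lemma 1.2 with $f=g$, we get condition (a) of Theorem 2.2.

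The arrangement $\mathcal A$ has many more circuits than the $C_i$. We shall not list them. The next three lemmas contain all that we need to know.

**LEMMA 3.1.** *A circuit which does not span $V$ has diameter at most $\Delta_0$.*

PROOF. Locate the parameters $a_{i,p}$ at the base, each $g$ at its junction, and each free $\xi_a$ at the vertex $a$ of its branch. Apart from perturbations, a vector of $\mathcal A$ depends only on parameters at distance less than 24 from it. This dependence is equivariant under $GL(V)$.

Our circuit has at most 24 elements. If its diameter exceeds $\Delta_0$, it is a union of two non-empty parts $Y_1,Y_2$ at distance at least 48. Each part is independent. By changing the parameters we can move $Y_2$ by any element of $GL(V)$ while keeping $Y_1$ fixed. This makes the union independent, contrary to (3.2). ∎

For a vertex $c$ which is the base or a junction, let $B_c$ be the set of vectors at distance at most $2L/3$ from $c$. We call these sets *balls*. Every set of diameter at most $L/3$ lies in a ball. On each ball we define a map $\rho$ as follows.

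* On the base ball, $\rho$ fixes the $a_{i,p}$ and sends $v_{t,p}$ to $f_0(b_p)$.
* On a junction ball, $\rho$ fixes the $x_p$ and the $y_\mu$. On the branch of $w_\mu$ it sends $v_{t,0},\dots,v_{t,25}$ to $x_0,\dots,x_{23},y_\mu,y_\nu$.

**LEMMA 3.2.** *If $Y$ lies in a ball, then $\operatorname{rk}\rho(Y)\le\operatorname{rk}Y$.*

PROOF. For the base ball, specialize the free $\xi_a$ so that they repeat $\xi_0,\dots,\xi_{23}$ periodically, and put all $\varepsilon_p=0$. Then $f_t=f_0$ for $t\le L-24$, and each vector $v$ of the ball becomes $\rho(v)$.

For a junction ball, repeat the last 24 forms instead, so that $f_t=f_L$ for $t\ge24$. Put $\varepsilon_p=\delta_p$ for $p\le23$, and

$$\varepsilon_{24}=\frac{\delta'_\mu}{\mu-\nu},\qquad\varepsilon_{25}=-\frac{\delta'_\nu}{\mu-\nu}.$$

Then each $v$ becomes a non-zero multiple of $\rho(v)$. In both cases we conclude by (3.2). ∎

**LEMMA 3.3.**

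(i) *If $Y$ is a dependent subset of the base ball and $\rho$ maps $Y$ bijectively onto $C_i$, then $Y=C_i$.*

(ii) *Each $C_i$ is a flat.*

(iii) *Any three members of $\mathcal A$ are independent.*

PROOF. (i) Suppose that $Y$ contains a vector $v_{t,p}$. No other member of $Y$ involves its perturbation $\varepsilon_p$, since $\rho$ is injective on $Y$. Specialize as in Lemma 3.2, but leave this one perturbation free. Then $Y$ becomes $C_i$ with one vector changed by $f_0(\varepsilon_p)$.

The space $f_0(U_0)$ meets the spans of both circuits of the branch non-trivially. So we can choose $f_0(\varepsilon_p)$ outside the span of $C_i$. This makes $Y$ independent, a contradiction.

(ii) Let $v\notin C_i$ lie in the span of $C_i$. By Lemma 3.1 it belongs to the base ball. By Lemma 3.2 and (3.3) we have $\rho(v)\in C_i$. Replacing $\rho(v)$ by $v$ in $C_i$ gives a dependent set which contradicts (i).

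(iii) Let $Y$ be a circuit with at most three elements. It lies in a ball, by Lemma 3.1.

When the perturbation of a branch or junction vector varies, its values span a 3-dimensional space. By (3.2), each such member of $Y$ must therefore share its perturbation with another member. So $Y$ contains two vectors $v_{t_1,p},v_{t_2,p}$ of one branch, with $t_1<t_2$. If there is a third member, it is either a vector $a_{i,q}$ or a vector $v_{t_3,p}$ of the same branch, where we may assume $t_2<t_3$.

Suppose that $Y$ lies in the base ball. Choose an index $a$ in the window of $t_2$ but not in that of $t_1$. If $t_3$ occurs, also choose an index $a'\not\equiv a\pmod{24}$ in the window of $t_3$ but not in that of $t_2$. This is possible with $a=t_2+23$.

Specialize all free forms periodically, except $\xi_a$ and $\xi_{a'}$. Let $s,s'$ be the residues of $a,a'$, and put $b=b_p+\varepsilon_p$. The branch vectors of $Y$ then span $f_0\langle b,u_s\rangle$, or $f_0\langle b,u_s,u_{s'}\rangle$ if $t_3$ occurs. By (3.3), $f_0(u_s)$ is not proportional to any $a_{i,q}$. So in every case $Y$ becomes independent for general $\varepsilon_p$, a contradiction.

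In a junction ball the same argument applies, with the branch read backwards. ∎

## 4. There are no further relations

It remains to verify condition (b) of Theorem 2.2. We shall take $\varphi=\psi\circ\partial$ for a linear map $\psi:E_{25}\to S_2$. We first construct $\psi$ on each ball.

On the exterior algebra of the vectors $a_{i,p}$, define $\psi_0$ by

$$\psi_0(e_{C_i\setminus a_{i,0}}\,e_{C_j})=z_iz_j\qquad(i<j),$$

and by zero on all other sets of 25 vectors.

For a junction, use (3.1) to choose $s_1,\dots,s_m\in S_2$ with $s_{\mu+1}-s_\mu=w_\mu$, indices being read cyclically. On the exterior algebra of its vectors $x_p,y_\mu$, define $\psi_0$ by

$$\psi_0(e_{x_1}\cdots e_{x_{23}}e_{y_\mu}e_{y_\nu})=s_\nu-s_\mu ,$$

and by zero on all other sets of 25 vectors.

The map $\rho$ on $B_c$ induces a map of exterior algebras which commutes with $\partial$. Put $\psi_c=\psi_0\circ\rho$.

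**LEMMA 4.1.** *Let $T$ and $Z$ be subsets of $B_c$ with 25 and 26 elements respectively.*

(i) *If $T$ does not span $V$, then $\psi_c(e_T)=0$.*

(ii) *If $Z$ is not full, then $\psi_c(\partial e_Z)=0$.*

(iii) *If $Z$ is a union of two disjoint circuits, not of the form $C_i\cup C_j$, then $\psi_c(\partial e_Z)=0$.*

PROOF. We may assume that $\rho$ is injective on the set in question, since otherwise its monomial is sent to zero.

First let $c$ be the base. By (3.3), any 25 of the $a_{i,p}$ span $V$. Lemma 3.2 then shows that $T$ spans and that $Z$ is full. This proves (i) and (ii).

In (iii), each of the two circuits has at most 24 elements. Their images are dependent, so by (3.3) they contain circuits $C_i$ and $C_j$. Counting elements shows that the images equal $C_i$ and $C_j$. Now Lemma 3.3(i) gives $Z=C_i\cup C_j$.

Next let $c$ be a junction. A set on which $\psi_0$ is non-zero can be enlarged in two ways: by $x_0$, or by a third vector $y_\lambda$. On a set of the second kind $\psi_0\partial$ takes the value

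$$\pm\bigl((s_\nu-s_\mu)-(s_\nu-s_\lambda)+(s_\mu-s_\lambda)\bigr)=0 .$$

So $\psi_0\partial$ is supported on the sets $\{x_0,\dots,x_{23},y_\mu,y_\nu\}$, and $\psi_0$ is supported on subsets of these. Up to scalars and the isomorphism $gh_{\mu\nu}$, each of these sets is a general configuration as in Lemma 1.3. It is therefore full, and it has no two disjoint dependent subsets. All three assertions now follow from Lemma 3.2. ∎

These local maps agree on sets of diameter at most $L/3=75\Delta_0$. Indeed, if such a set lies in two balls, then it lies in the middle third of a single branch, say that of $w_\mu$. There both maps take the value $w_\mu$ on a product of vectors in the positions $1,2,\dots,25$, in this order. Both vanish on all sets with other positions. We thus have a well-defined value $\psi_{\rm loc}(e_T)$ whenever $T$ has diameter at most $75\Delta_0$.

We must now cut off $\psi_{\rm loc}$ without destroying the identities of Lemma 4.1. For this we use flats rather than diameters. Call a set *split* if it is contained in the union of two proper flats whose distance from each other exceeds $\Delta_0$. Define

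$$\psi(e_T)=\begin{cases}\psi_{\rm loc}(e_T)&\text{if $T$ is not split and has diameter at most }75\Delta_0,\\[2pt] 0&\text{otherwise.}\end{cases}$$

**LEMMA 4.2.** *Let $Z$ be a spanning set of 26 vectors which contains no spanning circuit. If $Z$ is split, then $\psi(\partial e_Z)=0$. If $Z$ is not split, then it lies in a ball $B_c$ and $\psi(\partial e_Z)=\psi_c(\partial e_Z)$.*

PROOF. The first assertion is clear, since subsets of a split set are split. So suppose that $Z$ is not split.

We first show that $Z$ has diameter at most $75\Delta_0$. Otherwise it is a union of two non-empty parts $Z_1,Z_2$ at distance greater than $3\Delta_0$. By Lemma 3.1 every circuit of $Z$ lies in one part, so

$$\operatorname{rk}Z_1+\operatorname{rk}Z_2=24.$$

The flats $\Phi_1,\Phi_2$ spanned by the two parts are therefore proper. An element of $\Phi_i\setminus Z_i$ forms a non-spanning circuit with some elements of $Z_i$, so it lies within distance $\Delta_0$ of $Z_i$. Hence the distance between $\Phi_1$ and $\Phi_2$ exceeds $\Delta_0$, and $Z$ is split, a contradiction. In particular $Z$ lies in a ball $B_c$.

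Now consider a face $T=Z\setminus v$. If $T$ does not span $V$, then both $\psi$ and $\psi_c$ vanish on $e_T$, by Lemma 4.1(i).

If $T$ spans $V$, then $v$ lies in a circuit $Y\subset Z$, which has diameter at most $\Delta_0$. Suppose that $T$ were split by flats $\Phi_1,\Phi_2$. Then $Y\setminus v$ would lie in one of them, and so would $v$. This would make $Z$ split. Hence $T$ is not split, and $\psi(e_T)=\psi_c(e_T)$. ∎

**PROOF OF THEOREM A.** Put $\varphi=\psi\partial$. Then $\varphi$ vanishes on $\partial E$. Let $Z$ be a set of 26 vectors.

If $Z$ does not span $V$, then $\varphi(e_Z)=0$ by Lemma 4.1(i).

If $Z$ spans $V$ but is not full, then all its circuits lie in the hyperplane spanned by the complement of a coloop. Lemmas 4.2 and 4.1(ii) give $\varphi(e_Z)=0$.

Suppose that $Z$ spans $V$ and is a union of two disjoint circuits. The relations among its vectors form a space of dimension 2, so these are its only circuits. Neither of them spans $V$. By Lemmas 4.2 and 4.1(iii) we get $\varphi(e_Z)=0$, unless $Z=C_i\cup C_j$.

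Finally, $C_i\cup C_j$ spans $V$ and has diameter zero, so it is not split. For $i<j$ we thus have

$$\varphi(e_{C_i}e_{C_j})=\psi_0\bigl(\partial(e_{C_i}e_{C_j})\bigr)=z_iz_j .$$

This proves condition (b). Condition (a) was proved in section 3. The remaining hypotheses of Theorem 2.2, and the independence of any three hyperplanes, follow from (3.3) and Lemma 3.3. ∎

## 5. Arbitrary finitely presented Lie algebras

A graded Lie algebra is *quadratic* if it has finitely many generators, all of degree 1, and relations of degree 2. Given a quadratic Lie algebra $\mathfrak q$, let $S$ be its quadratic dual algebra, divided by the cube of the maximal ideal. Then $\mathfrak q=\bigoplus_j\mathfrak g_S^{j,j}$ by [Lö]. Theorem A therefore proves Theorem B for $\mathfrak q$.

The general case follows from the next lemma. Embeddings of this kind are known (cf. [Bl]); we include a proof.

**LEMMA 5.1.** *Every finitely presented positively graded Lie algebra $\mathfrak a$ has a degree-preserving embedding in a quadratic Lie algebra.*

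PROOF. Let $x$ be a generator of degree $r>1$. Adjoin generators $y$ and $t$, of degrees $r-1$ and $1$, and the relation $[t,y]=x$. The new algebra maps to the semidirect product $(\mathfrak a*\mathbf Qy)\rtimes\mathbf Qt$, where $t$ kills $\mathfrak a$ and sends $y$ to $x$. So it contains $\mathfrak a$. Eliminating $x$ removes the new relation and leaves the degrees of the old ones unchanged. Repeating this step, we may assume that all generators $x_i$ have degree 1.

Let $\sum[x_i,r_i]=0$ be a defining relation of maximal degree $r\ge3$. Adjoin generators $y_i$ of degree $r-2$ and the relation $\sum[x_i,y_i]=0$. The resulting algebra $\mathfrak a'$ retracts onto $\mathfrak a$. It has a derivation $t$ which kills $\mathfrak a$ and sends $y_i$ to $r_i$. The algebra $\mathfrak a'\rtimes\mathbf Qt$ is presented by the old relations together with

$$\sum[x_i,y_i]=0,\qquad[t,x_i]=0,\qquad[t,y_i]=r_i .$$

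These have degree at most $r-1$, and they imply the relation $\sum[x_i,r_i]=0$, which can thus be omitted. Alternating the two steps finitely many times gives a quadratic presentation. ∎

This completes the proof of Theorem B.

## 6. The algebras of Roos, finite width and undecidability

The algebras $R_{12},R_{15},R_{20},R_{21},R_{22},R_{33}$ of [Ro, section 4] are defined over $\mathbf Q$, and their maximal ideals have cube zero. Theorem A applies to all six. For example, let

$$R_{20}=\frac{E(x,y,z,u,v)}{(yz+xu,\ yu+xv,\ zu+yv)} .$$

According to [Ro], the homogeneous components of its holonomy Lie algebra have dimensions $5,3,5,3,\dots$. This infinite Lie algebra of finite width is therefore a subalgebra of the homotopy Lie algebra of an arrangement.

By Theorem B the same holds for every finite-dimensional positively graded Lie algebra over $\mathbf Q$. It also holds for the positive part of every Kac–Moody algebra defined by the Serre relations.

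Write $P_R(x,y)=\sum\dim\operatorname{Ext}_R^{i,j}(\mathbf Q,\mathbf Q)\,x^iy^j$. An enveloping algebra is free over the enveloping algebra of any subalgebra, so Theorem A gives:

**COROLLARY 6.1.** *For every $S$ as in Theorem A there is an arrangement in $\mathbf C^{24}$ whose Orlik–Solomon algebra $A$ satisfies*

$$P_A(x,y)=P_S(x,xy^{12})\,G(x,y),$$

*where $G$ is a power series with non-negative integer coefficients.*

**COROLLARY 6.2.** *There is no algorithm for the following problem. One is given an arrangement in $\mathbf C^{24}$ defined over $\mathbf Q$, finitely many elements of $\mathfrak g_{\mathcal A}^{2,12}$, and a rational function. One must decide whether this function is the Hilbert series, graded by bracket length, of the enveloping algebra of the subalgebra generated by the given elements.*

PROOF. Anick [An2] proved that one cannot decide whether a quadratic associative algebra $B$ over $\mathbf Q$, with $n$ generators and $r$ relations, has Hilbert series $B(t)=(1-nt+rt^2)^{-1}$.

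Given $B$, we use a standard construction. Take Lie generators $a_i,a'_i,c_i$ $(1\le i\le n)$ with the relations

$$[a_i,a'_j]=0,\qquad[a_i,c_j]+[a'_j,c_i]=0,\qquad\sum\lambda_{ij}[a_i,c_j]=0 ,$$

where $(\lambda_{ij})$ runs through the coefficient matrices of the relations of $B$. The $a_i$ and the $a'_i$ generate a product of two free Lie algebras. The last two families of relations present the augmentation ideal $B_+$ as a module over this product.

Our quadratic Lie algebra is thus the semidirect product of this product with the free Lie algebra on $B_+$. Its enveloping algebra has Hilbert series

$$\frac1{(1-nt)^2\,(2-B(t))}.$$

The arrangement of section 3 can be computed: one searches for a rational point at which all ranks are generic. The images of the generators can be computed by linear algebra in bounded degrees. An algorithm for our problem would therefore solve Anick's problem. ∎

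## 7. Final remarks

*Remark 7.1.* Anick's solution of the problem of Serre and Kaplansky [An1], and the work that followed it, showed that the homotopy Lie algebras of local rings and of finite complexes are as complicated as finitely presented graded algebras. Theorem A carries this over to the subalgebras of the homotopy Lie algebras of arrangements. Encoding equations by incidences is an old idea, best known from Mnëv's theorem [Mn]. There the equations concern the coordinates of the hyperplanes, while here they concern products in a homology algebra.

*Remark 7.2.* By [De-Su], $\mathfrak g_{\mathcal A}$ is, after rescaling, the rational homotopy Lie algebra of the complement of the subspaces $H^{\times q}\subset(\mathbf C^{24})^q$, $H\in\mathcal A$, for $q\geq 2$. Our theorems are thus also statements about Whitehead products in these simply connected spaces.

*Remark 7.3.* Several things are not proved here.

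* We do not determine the factor $G$ in Corollary 6.1. So we do not know whether every $P_S$ is rationally related to the whole Poincaré series of an arrangement.
* Our Lie algebras lie outside the holonomy Lie algebra. The questions about fundamental groups in [Ro, section 6] are not answered.
* We have not tried to find the smallest dimension that can replace 24.

## References

[An1] D. J. Anick, A counterexample to a conjecture of Serre, Ann. of Math. 115 (1982), 1–33.

[An2] D. J. Anick, Diophantine equations, Hilbert series, and undecidable spaces, Ann. of Math. 122 (1985), 87–112.

[Av] L. L. Avramov, Local algebra and rational homotopy, Astérisque 113–114 (1984), 15–43.

[Bl] S. Blumer, Koszul Lie algebras and their subalgebras, preprint, 2024.

[De-Su] G. Denham and A. I. Suciu, On the homotopy Lie algebra of an arrangement, Michigan Math. J. 54 (2006), 319–340.

[F-H-T] Y. Félix, S. Halperin and J.-C. Thomas, Rational Homotopy Theory, Graduate Texts in Mathematics 205, Springer, 2001.

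[Fo] J. Folkman, The homology groups of a lattice, J. Math. Mech. 15 (1966), 631–636.

[Lö] C. Löfwall, On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra, Lecture Notes in Math. 1183, Springer, 1986, 291–338.

[Mn] N. E. Mnëv, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, Lecture Notes in Math. 1346, Springer, 1988, 527–543.

[Ro] J.-E. Roos, The homotopy Lie algebra of a complex hyperplane arrangement is not necessarily finitely presented, Experiment. Math. 17 (2008), 129–143; arXiv:math/0610126.

[Yu] S. Yuzvinsky, Orlik–Solomon algebras in algebra and topology, Russian Math. Surveys 56 (2001), 293–364.
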